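# The boundary theorem for treed holomorphic buildings, without SFT compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blakey, Chanda, Sun and Woodward describe the boundary of one-dimensional moduli spaces of treed holomorphic buildings in cobordisms with circle-fibered ends. We give a direct proof of this theorem and of the compactness theorem on which it rests. One uniform estimate replaces compactness in symplectic field theory (SFT), and the Reeb circle action replaces the monotonicity of the ends.

## 1. Introduction

**Known results.** The main result of [BCSW, §4.5] concerns regular coherent perturbations. It says that a true boundary point of a one-dimensional moduli space either has exactly two levels or is broken at a critical point on the Lagrangian cobordism. It is stated as two theorems, one for symplectizations and one for tame cobordisms.

The proof there has two parts.

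- Compactness is imported from SFT compactness [BEHWZ, CM1] and its extension to Morse–Bott Reeb chords [Ch]; see also [VW].
- Breaking along Reeb orbits is excluded by index estimates in several cases. These use the assumption that holomorphic spheres in the bases of the ends have Chern number at least three.

I know of no simpler proof in the literature. The related theory of [BKK] also obtains compactness from an index hypothesis.

**What is new.** We prove both parts from textbook facts about holomorphic curves.

1. A gradient bound in the cylindrical metric holds on the whole domain at once. After that, the analysis in the noncompact direction is a scalar Fourier estimate. We need no bubble trees, energy quantization, or asymptotic theorem for punctured curves.
2. A sphere in a symplectization can be rotated by the Reeb flow, so it cannot occur in a rigid building. Only a plane in the cobordism remains to be excluded.

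The second argument removes the Chern number hypothesis on the ends. For example, the theorem now applies to the symplectization of the unit cotangent bundle of $S^3$, whose base $\mathbb{CP}^1\times\mathbb{CP}^1$ has minimal Chern number two.

**Borrowed ideas.** Using a Donaldson divisor to prevent extra bubbles comes from [CM2, CW, VW]. The rescaling argument is Hofer's [Ho]. The $\mathbb C^*$-action on components at infinity is familiar from relative Gromov–Witten theory [IP, FT].

**Scope.** As in [BCSW], regular coherent data are a hypothesis of the theorem. Their existence, the gluing theorem and orientations are separate results. They are neither used nor reproved here.

## 2. Definitions and statement

### Targets

Let $p:Z\to Y$ be a principal $\mathbb R/\mathbb Z$-bundle over a closed symplectic manifold of dimension $2n-2$, with generator $R$ and connection form $\alpha$. Let $\Lambda\subset Z$ be a closed horizontal submanifold covering an embedded Lagrangian $\Pi$. Its Reeb chords form a manifold $\mathcal R$ whose components are closed and of dimension $n-1$.

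Outside a compact set, a cobordism pair $(X,L)$ consists of the ends $[0,\infty)\times(Z_+,\Lambda_+)$ and $(-\infty,0]\times(Z_-,\Lambda_-)$. The *height* $s$ is the real coordinate, extended by zero. Adding $Y_\pm$ at infinity gives a closed symplectic manifold $\overline X$ in which $L$ is Lagrangian. Similarly, $\mathbb R\times Z$ compactifies to a $\mathbb{CP}^1$-bundle.

We treat two cases together.

- *Cobordism:* the targets are $X$ and $\mathbb R\times Z_\pm$, and $(M,N)=(\overline X,\,L\cup\Pi_+\cup\Pi_-)$.
- *Symplectization:* the target is $\mathbb R\times Z$, and $(M,N)=(Y,\Pi)$.

Write $\omega$ for the symplectic form of $M$. A map $u$ to a target has a *shadow* $\bar u$ in $M$. This is $u$ itself if the target is $X$, and its projection to the base otherwise. Targets carry cylindrical metrics, and $M$ carries a smooth metric.

Almost complex structures are tame on the compactifications. On the ends they are invariant under translation and the Reeb flow, and satisfy $J\partial_s=R$.

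Over a small $U\subset Y$, identify $\mathbb R\times Z$ with $U\times(\mathbb C/i\mathbb Z)$ so that the sheets of $\mathbb R\times\Lambda$ have constant imaginary part. This is possible because they are horizontal. A holomorphic map $u=(y,h)$ of the variable $\zeta=\sigma+i\tau$ then has $y$ holomorphic, and
$$|(\partial_\sigma+i\partial_\tau)h|\le C|dy|. \tag{1}$$
The normal coordinate at $Y_\pm$ is $e^{\mp2\pi h}$. Thus, near $\Pi_\pm$, the set $N$ is locally the product of $\Pi_\pm$ with a finite union of rays.

As in [BCSW], $(M,N)$ is rational, so areas of relative cycles form a discrete set. We are given a Donaldson divisor $D\subset M\setminus N$, dual to $k[\omega]$ with $k>0$, in whose complement $N$ is exact. That is, $\omega=d\eta$ on $M\setminus D$, and there is a continuous $F:N\to\mathbb R$ with $dF=\eta$ along each sheet of $N$.

Fix Morse gradient fields on $\mathcal R$ and $L$, the latter for a function $f_L$. On the ends and on $\mathbb R\times\Lambda$, the field is $a\,\partial_s+\operatorname{grad}f$, with $a:\Lambda\to(0,\infty)$ and $f$ Morse on $\Lambda$. Infinite trajectories in $\mathbb R\times\Lambda$ are recorded by their projections to $\Lambda$.

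A broken trajectory is a chain of pieces meeting at critical points, called *breaks*. Since $a>0$, it can pass from $\Lambda_-$ to $L$ to $\Lambda_+$, but never back.

### Buildings

The domain of a *building* is a forest of stable discs and spheres. In each tree the discs form a nonempty subtree. The interior special points are *joints* between components and *markings*. The boundary special points are ends of oriented edges. An edge is either *inner*, joining two discs, or a semi-infinite *leaf*.

The components are divided into linearly ordered *floors*. In the cobordism case one floor, possibly empty, has target $X$. The floors above it have target $\mathbb R\times Z_+$, and those below have target $\mathbb R\times Z_-$. Each cylindrical floor is nonempty and is taken modulo translation.

Each component carries a finite-area holomorphic map with boundary on the Lagrangian. At each special point the map is either smooth or has a puncture asymptotic to a Reeb chord or orbit. We require the following.

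- Each *gap* between consecutive floors has a length in $[0,\infty]$. The length is $\infty$ if no inner chord edge crosses the gap.
- A *chord edge* is attached at punctures and carries a trajectory in $\mathcal R$. An inner one joins a negative puncture to a positive puncture on a lower floor. Its length is the sum of the gaps it crosses.
- A *classical edge* is attached at smooth points and carries a trajectory in the Lagrangian. A finite one stays in one floor. An infinite inner one runs to a higher floor, or from $X$ to $X$.
- Infinite inner edges are broken, and leaves may be broken. Each leaf ends at a critical point, its *label*.
- A joint is a *node*, where two maps on one floor agree, or an *orbit joint*. The latter pairs a negative puncture with a positive puncture on a lower floor, of the same multiplicity and shadow.
- Markings lie in $\bar u^{-1}(D)$, and each connected component of this set contains a marking.

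The *area* of a building is the sum of the areas of its components in the compactified targets. A *stratum* consists of the buildings with the same discrete data, including homology classes, actions, and which lengths are $0$ or $\infty$. A stratum is *open* if it has no nodes or breaks and all inner edges and gaps have length in $(0,\infty)$.

These are the buildings of [BCSW, §3.3], with the following conventions.

- We erase trivial strips and cylinders, so an edge or joint may skip floors.
- We suppress the identification of tangent circles at an orbit joint. The two maps determine it up to finitely many choices.
- We reserve the word *level* for the two sides of a breaking in Theorem B. A level may contain finite chord edges, as treed discs do in [BCSW].
- Domains without discs are ordinary Morse trajectories and are left aside.

### Perturbation data

The almost complex structures and vector fields may depend on the domain, keeping the above form on the ends. We use three properties of the coherent stabilizing data of [BCSW].

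**(C)** The data vary continuously, in $C^\infty$, over the compactified spaces of domains. They equal the background data near special points and forming nodes, and near the infinite ends and breaks of edges.

**(L)** Moving the markings on a sphere does not change the data elsewhere.

**(S)** The divisor $D$ is almost complex. On a component whose shadow has area $E$, the structures lie in a closed set $\mathcal J^E$. For $J\in\mathcal J^E$, every nonconstant $J$-holomorphic sphere in $M$ of area at most $E$ meets $D$ in a finite set of at least three points.

In [BCSW], $E$ is recorded by the number of markings. We choose their neighborhoods $\mathcal J^E$ closed, as one may by shrinking. Their optional Hamiltonian term, which appears in neither their coherence axioms nor their proof of the boundary theorem, is zero. Multivalued data have finitely many sheets, and we argue on each sheet.

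The data are *regular* if the linearization is surjective at every building in a stratum of expected dimension at most one. Such a stratum is then a manifold of that dimension. Its tangent space is the kernel of the linearization modulo translations.

From the definition of a tame cobordism we need only these conditions.

**(P1)** The class $[\omega]$ is integral on $\overline X\setminus Y_-$.

**(P2)** On $\overline X\setminus Y_-$ we have $c_1(\overline X)-\mathrm{PD}[Y_+]=\rho[\omega]$ with $\rho>1$.

**(P3)** If $\Lambda_-\neq\emptyset$, then on $\overline X\setminus Y_+$ we have $\mathrm{PD}[Y_-]=-\rho'[\omega]$ with $\rho'\ge0$.

### The theorems

A *trivial map of slope* $\theta\in\mathbb R$ is a constant if $\theta=0$, and otherwise a map $\zeta\mapsto(y,\theta\zeta+b)$ into a fiber.

A sequence of buildings *converges* if the following hold.

- The domains and lengths converge, and the edges converge as broken trajectories.
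- After one translation for each cylindrical limit floor, the maps converge in $C^\infty_{\rm loc}$ away from special points.
- On necks and ends, the maps are uniformly close to trivial maps, as in Proposition 3(c).

**Theorem A.** *Assume* (C) *and* (S). *Every sequence of buildings with bounded area and boundedly many leaves and markings has a convergent subsequence.*

**Theorem B.** *Assume that the data are regular and satisfy* (C), (L), (S). *In the cobordism case assume* (P1)–(P3). *Every sequence in a one-dimensional open stratum has a convergent subsequence. If the limit lies outside the stratum, then it is rigid, has no spheres, and is of exactly one of the following kinds.*

**(0) Fake boundary.** *There are no breaks, and exactly one classical edge or gap has length zero.*

**(1) Exactly two levels.** *One of the following holds.*

- *Exactly one gap is infinite or is crossed by a broken edge. The levels are its two sides. All breaks lie on edges crossing it, and no edge is broken twice.*
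- *The only break is on a leaf, at a critical point in $\Lambda_\pm$ or $\mathcal R$. The second level is the trajectory that has broken off.*

*One level lies in $\mathbb R\times Z_\pm$. In the cobordism case the other contains the floor $X$.*

**(2) One level with two parts.** *There is exactly one break, at a critical point of $f_L$.*

*In the symplectization case, (2) does not occur.*

In deciding whether an edge crosses a gap, a piece in $L$ counts as part of the floor $X$. Cases (1) and (2) are the true boundary of [BCSW]. Their statement mentions only separating trajectories in $\mathcal R$. Their definition of a building also allows those in $\Lambda_\pm$, and these must be included because a classical leaf can break.

### Standard facts used

- *Elliptic compactness* [MS, §4.1]. Consider holomorphic maps with totally real boundary, for smoothly convergent almost complex structures. If their gradients and images are locally bounded, a subsequence converges in $C^\infty_{\rm loc}$.
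- *Removal of singularities* [MS, §4.1]. A finite-area holomorphic punctured disc in a compact tame target extends smoothly. So does a half-disc with smooth Lagrangian boundary.
- *Hofer's lemma* [MS, §4.6]. On complete domains, if the gradients are unbounded, one can rescale to gradient $1$ at a point and at most $2$ on balls of radius tending to infinity.
- *Positivity of intersections* [CM2, §7]. A connected holomorphic curve not contained in $D$ meets it in isolated points of positive index.
- *Riemann–Roch* [MS, App. C]. A Cauchy–Riemann operator of rank $n$ on a compact surface has index $n\chi+\mu$.
- Deligne–Mumford compactness for stable spheres and discs, and compactness of gradient trajectories up to breaking [AD].

Domain-dependent structures reduce to fixed ones by passing to graphs. Below, $c$ and $C$ denote positive constants independent of the index $\nu$ of a sequence.

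## 3. Compactness

### Two consequences of Stokes' theorem

**Lemma 1.** *Let $u$ be a component of area at most $E$. Let $K=[t,t+1]\times Z$ be a slab in a cylindrical target, or far out in an end of $X$. Then $\int_{u^{-1}(K)}|du|^2\le CE$, with $C$ independent of $t$.*

*Proof.* Choose a nondecreasing function $\phi$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[2,\infty)$, with $\phi'>0$ on $[0,1]$. Put $\beta_t=\phi(s-t)\alpha$. On the negative end of $X$ use $(\phi(s-t)-1)\alpha$ instead. Extend $\beta_t$ by zero.

Since $d\alpha$ is pulled back from $Y$ and $J\partial_s=R$,
$$u^*d\beta_t\ \ge\ \bigl(c\,\phi'(s-t)|du|^2-C|d\bar u|^2\bigr)\,\mathrm{vol}.$$
The form $\beta_t-\beta_{t'}$ has compact support and vanishes on the Lagrangian, and $u$ is proper. So $\int u^*d\beta_t$ is independent of $t$. For one fixed $t$, the form $d\beta_t$ is smooth on the compactified target, so this integral is at most $CE$. Also $\int|d\bar u|^2\le CE$. ∎

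Let $I$ be $[0,1]$ or $\mathbb R/\mathbb Z$. For a path $\gamma$ in $M\setminus D$ with ends on $N$, put
$$A(\gamma)=\int_\gamma\eta-F(\gamma(1))+F(\gamma(0)).$$
For a short loop in $M$, let $A(\gamma)$ be the area of a small disc that it bounds.

By the local description of $N$, the ends of a short path of length $\ell$ can be joined in $N$ by a path of length at most $C\ell$. So in both cases $A(\gamma)$ is the area enclosed by a short loop, and
$$|A(\gamma)|\le C\,\mathrm{length}(\gamma)^2\qquad\text{for short }\gamma. \tag{2}$$
For the cross-sections $\gamma_\sigma=w(\sigma,\cdot)$ of a holomorphic strip or cylinder, Stokes' theorem gives, wherever $A$ is defined,
$$\frac{d}{d\sigma}A(\gamma_\sigma)=\int_I\omega(\partial_\sigma w,\partial_\tau w)\,d\tau\ \ge\ c\int_I|dw|^2\,d\tau. \tag{3}$$

**Lemma 2.** *Let $J\in\mathcal J^E$. Let $w$ be the shadow of a $J$-holomorphic plane, cylinder, half-plane or strip, and suppose $w$ has area at most $E$. If $w$ misses $D$ or lies in $D$, then $w$ is constant.*

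*Proof.* A plane or cylinder extends to a sphere that lies in $D$ or meets it in at most two points. It is constant by (S).

A half-plane becomes a strip after removing a boundary point. A strip has boundary on $N$, so it cannot lie in $D$, and hence misses $D$. Since its area is finite, it has cross-sections of arbitrarily small length arbitrarily far out at both ends. By (2) and (3), its area is zero. ∎

### The uniform estimate

Consider a sequence of components $u_\nu$ with a fixed target, bounded area, a fixed number of special points, and fixed shadow area $E$. Pass to a subsequence whose domains converge to a stable nodal surface.

Delete all special points, including the markings. What remains is a smoothly convergent thick part together with flat *thin parts* of two kinds:

- a *neck* $[-T_\nu,T_\nu]\times I$, with $T_\nu\to\infty$, for each node of the limit;
- an *end* $[0,\infty)\times I$ for each deleted point.

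By (C) we may take $J$ to be the background structure on the thin parts. Let $r$ be the distance to the thick part.

On this domain, **$\bar u_\nu$ misses $D$ or lies in $D$**. Otherwise there would be an isolated intersection at a non-special point, which would be a component of $\bar u_\nu^{-1}(D)$ without a marking. By positivity of intersections, the same alternative holds for any connected local limit of the $\bar u_\nu$. So Lemma 2 applies to such limits.

**Proposition 3.** *After passing to a subsequence, the following hold.*

(a) *$|du_\nu|\le C$ in the cylindrical metric.*

(b) *$|d\bar u_\nu|\le Ce^{-cr}$.*

(c) *On each thin part there are trivial maps $t_\nu$, of slope independent of $\nu$, such that $\operatorname{dist}(u_\nu,t_\nu)\le Ce^{-cr}$ wherever $r\ge r_0$. Here $r_0$ is independent of $\nu$.*

*Proof.* **(a)** Suppose not. Rescale by Hofer's lemma, translating in the target if necessary. The limit is a nonconstant holomorphic plane or half-plane $w$ with bounded gradient.

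By Lemma 2 its shadow is constant, so $w$ lies in a fiber $\mathbb C/i\mathbb Z$. Lift it to $\mathbb C$, and reflect if it is a half-plane. We obtain a nonconstant entire function with bounded derivative, which is therefore affine. Its energy over any slab is infinite. This contradicts Lemma 1 and Fatou's lemma.

By elliptic compactness, all higher derivatives of $u_\nu$, and hence of $\bar u_\nu$, are now uniformly bounded.

**(b)** First, $|d\bar u_\nu|\to0$ as $r\to\infty$, uniformly in $\nu$. Otherwise, shifting along a thin part would produce a nonconstant limiting strip or cylinder, contrary to Lemma 2.

So the cross-sections are short where $r\ge r_0$. Write this region as $[\sigma_0,\sigma_1]\times I$, possibly with $\sigma_1=\infty$. By (2) and (3), the function $A(\sigma)=A(\gamma_\sigma)$ is uniformly bounded there and satisfies $A'\ge c|A|$.

If $A(\sigma)>0$, then $A$ grows exponentially to the right of $\sigma$. If $A(\sigma)<0$, then $|A|$ grows exponentially to the left. Boundedness gives $|A|\le Ce^{-cr}$. By (3), a unit-length piece therefore has shadow energy at most $Ce^{-cr}$.

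The bound on second derivatives shows that this energy is at least $c|d\bar u_\nu(z)|^4$ for each point $z$ of the piece. This proves (b), with a smaller $c$.

**(c)** By (b), after passing to a subsequence and increasing $r_0$, the shadows of $\{r\ge r_0\}$ lie in a prescribed small neighborhood of one point of $M$. If this point is in $X$, the two metrics are comparable there, and (b) gives (c) with slope zero.

Otherwise write $u_\nu=(y,h)$ as in (1), and lift $h$ to $\mathbb C$. Let $\theta$ be the change in $\operatorname{Im}h$ along a cross-section. It is independent of $\sigma$, lies in a discrete set, and is bounded by (a). So we may assume that it is independent of $\nu$.

Put $g=h-\theta\zeta$. On a cylinder, $g$ is periodic in $\tau$. On a strip, subtract an imaginary constant to make $g$ real on the boundary, and reflect. In both cases $g$ is uniformly Lipschitz and $2$-periodic in $\tau$. By (1) and (b),
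$$q:=(\partial_\sigma+i\partial_\tau)g=O(e^{-cr}).$$

Expand $g=\sum g_m(\sigma)e^{i\pi m\tau}$. Then $g_m'=\pi m\,g_m+q_m$. The sum $g_+$ of the positive modes is bounded in $L^2(d\tau)$ by the Lipschitz bound. Integrating from the right, and taking $c<\pi$, gives
$$\|g_+(\sigma)\|\le Ce^{-\pi(\sigma_1-\sigma)}+\int_\sigma^{\sigma_1}e^{-\pi(\sigma'-\sigma)}\|q(\sigma')\|\,d\sigma'\le Ce^{-cr}.$$
The negative modes are estimated in the same way from the left. Finally, $g_0'=q_0$. So $g_0$ is within $Ce^{-cr}$ of its value at the middle of the neck, or of its limit on an end.

Thus $g$ is exponentially close to a constant in $L^2(d\tau)$. By the Lipschitz bound the same holds pointwise, with a smaller $c$. By (b), $y$ is also exponentially close to a constant. ∎

### Proof of Theorem A

Stability bounds the number of components. So we may fix the graph, the floors and the shadow areas, and assume that all lengths converge. Apply Proposition 3 to each component.

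*Floors.* Choose a base point in each thick component. Pass to a subsequence so that their heights in $X$, and their height differences within each floor, converge in $[-\infty,\infty]$.

Split each floor into classes with bounded height differences, ordered by height. In $X$, the class of bounded height remains in $X$. Translate each of the other classes as a whole. By (a), the maps converge on every component of the limit domain, away from special points.

*Ends and necks.* Estimate (c) passes to the limit. On the ends it shows that the old values and asymptotic limits converge, so all old matching conditions persist. A neck gives one of two things.

- If $\theta=0$, its two sides lie on the same floor and have the same limiting value. This is a node or a classical edge of length zero.
- If $\theta\ne0$, the heights of its two sides differ by $2\theta T_\nu+O(1)$. They lie on different floors, with opposite punctures at the same chord or orbit. This is an orbit joint or a chord edge of length zero.

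Give a new gap length $0$ if an inner chord edge crosses it, and $\infty$ otherwise. The length of each inner chord edge is then still the sum of the gaps it crosses.

*Edges.* The actions are fixed by (c), so each chord edge stays in a compact part of $\mathcal R$. Since $a>0$, a trajectory in $L$ consists of at most three arcs: one in the negative end, one in the compact part, and one in the positive end. Project the first and last to $\Lambda_\pm$. Ordinary Morse compactness now applies to every arc.

An edge of bounded length has bounded height change, so it stays in one floor. Suppose an inner classical edge has length tending to infinity and lies in one end or cylindrical target. Then its height change tends to infinity, so its limit runs to a higher floor, as required.

*Markings.* By (b), the shadows converge uniformly. Let $K$ be a component of $\bar u^{-1}(D)$ in the limit. A small neighborhood of $K$ has positive intersection number with $D$. Indeed, the adjacent branches not contained in $D$ contribute positively, and there is at least one such branch. Each sphere in $K$ contributes $k$ times its shadow area.

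Hence $\bar u_\nu$ meets $D$ inside the corresponding region, and not on its boundary. That region therefore contains a marking, whose limit lies in $K$. ∎

## 4. The dimension formula

Some breaks are imposed by the arrangement of the floors. We call them *forced* and count them as follows.

- An edge with a piece in $L$ has one forced break for each of its ends on a disc outside $X$.
- Any other edge has one forced break if it is inner and infinite, and none otherwise.

Put
$$\begin{aligned}\delta(u)={}&\#\{\text{classical edges of length }0\}+\#\{\text{gaps of length }0\text{ or }\infty\}\\&+\#\{\text{unforced breaks}\}+2\,\#\{\text{nodes}\}.\end{aligned}$$

**Lemma 4.** *The expected dimension of the stratum of $u$ is $\operatorname{ind}(u)-\delta(u)$, where the integer $\operatorname{ind}$ is preserved under limits.*

*Proof.* On the ends, $TX$ and $TL$ are pulled back from bundles on $Y_\pm$ and $\Pi_\pm$. So they extend to a bundle pair on $(M,N)$. The complex bundle has first Chern class
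$$c_1(\overline X)-\mathrm{PD}[Y_+]-\mathrm{PD}[Y_-],$$
because $\partial_s$ vanishes simply along $Y_\pm$. In the symplectization case use the pair $(\mathbb C\oplus TY,\mathbb R\oplus T\Pi)$. Let $\mu$ be the Maslov class of this pair.

*Components.* In the coordinates $(y,h)$, the linearized equation has coefficients depending only on $y$ and its derivative. The map $y$ extends smoothly over punctures. So, with the asymptotic limits free to move, Riemann–Roch applies on the compact domain.

Suppose a component has $b$ boundary special points and $j$ joints. It then contributes
$$(n-3)\chi+\mu+b+2j. \tag{4}$$
A marking adds two parameters and two conditions.

*Joints and finite edges.* An orbit joint contributes $2-2n$, and a node contributes $-2n$. A finite chord edge contributes $1-n$. So does a classical edge of positive finite length, while one of length zero contributes $-n$.

*Infinite edges.* For a critical point $x$, let $\kappa(x)$ be the dimension of its unstable manifold in whichever of $L$, $\Lambda_\pm$, $\mathcal R$ contains it. The pieces contribute as follows.

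| Piece | Contribution |
|---|---|
| from a disc to $x$ | $-\kappa(x)$ |
| from $x$ to $x'$ | $\kappa(x)-\kappa(x')-1$ |
| from $x$ to a disc, in $L$ | $\kappa(x)-n$ |
| from $x$ to a disc, in $\Lambda_\pm$ or $\mathcal R$ | $\kappa(x)-n+1$ |

Add $1$ for a piece that leaves $\Lambda_-$ into $L$, since there is then one more unstable direction.

These sums telescope. An inner edge contributes $1-n$ minus its number of unforced breaks. A leaf $e$ contributes $m_e$ minus its number of unforced breaks, where $m_e$ depends only on its label and direction.

*Floors.* Each cylindrical floor contributes $-1$, and each gap of length in $(0,\infty)$ contributes $+1$. The number of cylindrical floors is the number of gaps plus $\epsilon$, where $\epsilon=0$ for a cobordism and $\epsilon=1$ for a symplectization.

A tree with $P$ discs and $Q$ spheres has $P-1$ inner edges and $Q$ joints. Adding all contributions gives $\operatorname{ind}-\delta$, where
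$$\operatorname{ind}(u)=(n-3)\,\#\{\text{trees}\}+\mu(\bar u)+\sum_{\text{leaves }e}(1+m_e)-\epsilon.$$
Labels are unchanged in a limit. So is $\mu(\bar u)$, because the shadows converge uniformly. ∎

## 5. The boundary

**Proposition 5.** *Under the hypotheses of Theorem B, a building without nodes in a zero-dimensional stratum has no spheres.*

*Proof.* Suppose a sphere lies on a cylindrical floor. Apply the Reeb flow to this component alone. It remains holomorphic, and its shadow is unchanged. The conditions at its markings and orbit joints involve only the shadow and the multiplicities, so they still hold. The domain is stable and a rotation is not a translation. We thus obtain a nonconstant path in a zero-dimensional stratum, which is impossible.

So every sphere lies in $X$. Orbit joints connect different floors, so no two spheres are adjacent. The discs form a subtree, so each sphere has exactly one joint. It is therefore a plane in $X$ attached to a disc. Its area $E$ is positive.

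If its puncture is negative, the disc lies on a negative floor, so $\Lambda_-\ne\emptyset$. By (P3), the plane has intersection number $-\rho'E\le0$ with $Y_-$. But this number is the multiplicity of the puncture, which is positive.

If its puncture is positive, then (P1) and (P2) show that $\mu/2=\rho E$ is an integer greater than $1$. Hence $\mu\ge4$. Consider variations of the plane and its markings that fix the shadow of the puncture. By (4), the linearized operator on these variations has index
$$2(n-3)+\mu+2-(2n-2)=\mu-2>0.$$
It therefore has a nonzero kernel element. By (L), this extends by zero to a kernel element for the whole building, and it is not a translation. This contradicts regularity in dimension zero. ∎

### Proof of Theorem B

Area and the numbers of leaves and markings are fixed on a stratum. So Theorem A gives a limit $u$. By Lemma 4, $\operatorname{ind}(u)=1$. Regularity excludes negative expected dimension, so $\delta(u)\le1$.

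The original buildings had no breaks. Hence a forced break of $u$ can lie only on an edge crossing a new gap or an infinite gap. Every new gap has length $0$ or $\infty$, and so contributes to $\delta$.

If $\delta(u)=0$, then no neck, break or new floor has formed, and no length has become $0$ or $\infty$. So $u$ lies in the original stratum.

Suppose $\delta(u)=1$. Then $u$ is rigid and has no nodes. By Proposition 5 it has no spheres. Exactly one of the first three terms of $\delta$ is nonzero.

*One classical edge has length zero.* There are then no breaks. This is case (0).

*One gap has length $0$ or $\infty$.* All breaks are forced and lie on edges crossing this gap. No edge is broken twice, since two forced breaks would require a new floor on each side of $X$. If the gap has length zero and there are no breaks, this is case (0). Otherwise it is case (1).

*There is one unforced break.* It is then the only break. If it lies at a critical point of $f_L$, this is case (2). Otherwise it lies on a leaf, because an infinite inner edge without a forced break runs from $X$ to $X$ and stays in $L$. This is case (1).

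In the symplectization case there is no floor $X$, so case (2) cannot occur. ∎

Regularity was used only for buildings with $\operatorname{ind}\le1$. The same argument with $\operatorname{ind}=0$ shows that each zero-dimensional open stratum is compact, and hence finite.
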